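\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\R}{\check R}
\newcommand{\tx}{\tilde x}

\begin{document}

\title{Completeness of the Bethe ansatz for\\
quantum-group-invariant transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrable open spin chains whose quantum group symmetry is obtained by deleting
the $p^{th}$ node of an affine Dynkin diagram exist for the six series
$A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$ and
$D_{n+1}^{(2)}$. T-Q equations for their transfer matrices were conjectured in
arXiv:1810.09048 and arXiv:2509.00610. We prove that every eigenvalue obeys these
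equations with polynomial Q-functions. The result holds for any rank, length,
anisotropy and inhomogeneities, and for both values of the discrete parameter
$\varepsilon$. We also construct Bethe states, prove their highest-weight property,
and bound the numbers of Bethe roots in terms of the Dynkin labels.
\end{abstract}

\section{Introduction}

Open spin chains built \cite{Skl} from trigonometric R-matrices \cite{Jimbo} and
suitable K-matrices have the quantum group (QG) symmetry that remains when the
$p^{th}$ node is deleted from the Dynkin diagram of an affine Lie algebra $\hat g$
\cite{NRs,NP}. Extending \cite{Resh,AMN}, Nepomechie and Retore \cite{NR} proposed
a T-Q equation for the transfer-matrix eigenvalues of these chains. The one missing
case, $D_{n+1}^{(2)}$ with $\varepsilon=1$, was later supplied by Frahm, Gehrmann,
Nepomechie and Retore \cite{FGNR}. Both works use the analytical Bethe ansatz.
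They assume that the Bethe states are extremal weight vectors, and they test
completeness numerically at small rank and length.

The algebraic Bethe ansatz has been carried out for $A_{2n}^{(2)}$ \cite{LSY}, for
$p=0$ in all series but $D_{n+1}^{(2)}$ \cite{LS}, and for $D_2^{(2)}$ \cite{NRf};
see \cite{GR} for rational chains. It produces eigenvalues from solutions of the
Bethe equations, but does not show that all eigenvalues arise in this way. For
closed chains of untwisted type, Frenkel and Hernandez proved such a statement
\cite{FH}. A representation-theoretic framework for boundary transfer matrices
is developed in \cite{AV}.

Our aim is to prove that the T-Q equations of \cite{NR,FGNR} describe \emph{all} the
eigenvalues of all these models, including the three twisted series. The proof
first lengthens the chain, which loses no eigenvalues, since a site with infinite
inhomogeneity decouples. Analytic continuation in the inhomogeneities then carries
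all the excitations to a few sites at one end. The remaining sites act on these
as a very large twist, so that the Bethe equations can be solved perturbatively.
Widely separated inhomogeneities and extreme twists are familiar tools
\cite{RV,TV}. The main new step is to show that every eigenvalue can be
continued into this regime.

In Sec.~\ref{sec:review} we write the six series in a single form. The result is
stated in Sec.~\ref{sec:result}. One step of the nested Bethe ansatz is constructed
in Sec.~\ref{sec:nested}, and its completeness is proved in Sec.~\ref{sec:complete}.
Dynkin labels and duality are treated in Secs.~\ref{sec:dynkin} and
\ref{sec:duality}, and Sec.~\ref{sec:discussion} lists what remains open. Three
appendices contain the explicit computations.

\section{Review of the models}\label{sec:review}

We write
\begin{equation}
[x]=x-x^{-1},\qquad \{x\}=x+x^{-1},\qquad q=h^2=e^{-2\eta},\qquad \delta=[q].
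\end{equation}
The spectral parameter $u$ of \cite{NR} corresponds to $x=e^{u/2}$, except that
$x=e^u$ for $D_{n+1}^{(2)}$. In the proofs we take $q$ real and $q>1$; other values
are reached in Sec.~\ref{sec:proof}.

\subsection{R-matrix}

A \emph{colour} is the vector representation $V_c$ of $U_q(B_k)$, $U_q(C_k)$ or
$U_q(D_k)$ with $k\ge0$. We set $r_c=q^{2k}$, $-q^{2k+1}$ or $q^{2k-1}$, respectively.
The braid matrix $g$ \cite{FRT}, the invariant vector $\cup_c\in V_c\otimes V_c$ and
its transpose $\cap_c$ obey
\begin{equation}\label{bwm}
g-g^{-1}=\delta(1-\cup_c\cap_c),\quad g\,\cup_c=r_c^{-1}\cup_c,\quad
\cap_c\cup_c=1+[r_c]/\delta,\quad \tr_0 g=r_c .
\end{equation}
Here $\tr_0X=(\cap\otimes1)(1\otimes X)(\cup\otimes1)$ is the quantum trace over the
first factor. For $k\ge1$ we have $V_c=\mathbb Ce_+\oplus V_c'\oplus\mathbb Ce_-$,
where $V_c'$ has rank $k-1$. Let $\theta^2=q/r_c$, $e\in V_c'$ and
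$\psi\in V_c'\otimes V_c'$. Omitting tensor signs, the entries that we need are
\begin{gather}
\cup_c=\theta\,e_+e_-+\cup_c'+\theta^{-1}e_-e_+,\qquad
g(e_+e_+)=q\,e_+e_+,\qquad g(e\,e_+)=e_+e,\nonumber\\
g(e_-e_+)=q^{-1}e_+e_-,\qquad g\psi=g'\psi-\delta\theta\,(\cap_c'\psi)\,e_+e_- .
\label{block}
\end{gather}

The space at each site is $V=V_1\oplus V_2$, with the colours of Table~\ref{tab}.
These are the ``right'' and ``left'' factors of the QG in \cite{NR}. Let $\Pi_c$ be
the projector onto $V_c$, and $\Delta=\sum_c\Pi_c\otimes\Pi_c$. Let $G$ act as $g$ on
equal colours and as the permutation on unequal ones. With $\zeta^2=r_1r_2$, put
\begin{equation}\label{R}
\R(z)=\frac{[z]}{[qz]}\,G+\frac{\delta}{[qz]}\,z^{-\Delta}
-\frac{\delta\,[z]}{[qz][\zeta z]}\sum_{c,c'}(\zeta z)^{-\delta_{cc'}}\cup_c\cap_{c'} .
\end{equation}
This two-colour form is due to Grimm and Warnaar \cite{GW,G96}. It obeys the
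Yang-Baxter equation and, with $\Gamma=\Pi_1-\Pi_2$,
\begin{equation}\label{Rprop}
\R(z)\R(1/z)=\R(1)=1,\qquad \R(\infty)=G/q,\qquad
\R(-z)=\Gamma_1\R(z)\Gamma_2=\Gamma_2\R(z)\Gamma_1 .
\end{equation}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\hat g$&$A_{2n-1}^{(2)}$&$A_{2n}^{(2)}$&$B_n^{(1)}$&$C_n^{(1)}$&$D_n^{(1)}$&$D_{n+1}^{(2)}$\\\hline
colour 1&$D_p$&$C_p$&$D_p$&$C_p$&$D_p$&$B_p$\\
colour 2&$C_{n-p}$&$B_{n-p}$&$B_{n-p}$&$C_{n-p}$&$D_{n-p}$&$B_{n-p}$\\
$\zeta^2$&$-q^{2n}$&$-q^{2n+1}$&$q^{2n-1}$&$q^{2n+2}$&$q^{2n-2}$&$q^{2n}$\\
$n_*$&$n-1$&$n$&$n$&$n-1$&$n-2$&$n-1$\\\hline
\end{tabular}
\caption{The six series. The number of nesting steps is $n_*$.}\label{tab}
\end{table}

\subsection{K-matrices}

We take
\begin{equation}\label{K}
K(x)=\{b/x\}\Pi_1+\{bx\}\Pi_2,\qquad b^2=\zeta/r_1,\qquad \hat K(x)=K(x)/\{b/x\}.
\end{equation}
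The two signs of $\zeta$ correspond to the two values of $\varepsilon$. Exchanging
the colours merely inverts $b$.

These are the models of \cite{NR,FGNR} in the gauge of \cite{NRs,NP}, with the sites
numbered in the opposite direction. We recall why. For $p=0$, (\ref{R}) is the usual
R-matrix; for $D_{n+1}^{(2)}$ one first rotates the two middle basis vectors
\cite{G94}, which also diagonalizes the K-matrix. Write $\cup=\sum_i c_i\,e_ie_{i'}$.
The gauge-dependent terms of $[qz][\zeta z]\R(z)$ are
\[
\delta[\zeta z]\,z^{o(i,j)}E_{ii}\otimes E_{jj}\quad(i\ne j),\qquad
-\delta[z]\,c_ic_j\,(\zeta z)^{o(i,j')}E_{ij}\otimes E_{i'j'}\quad(i\ne j'),
\]
where $o(i,j)=\sgn(j-i)$ within a colour and $o(i,j)=0$ between colours. Let
$\chi_i=1=-\chi_{i'}$ for $i\le p$, and $\chi_i=0$ otherwise. The gauge
transformation $z^\chi$ replaces $o(i,j)$ by $o(i,j)-\chi_i+\chi_j$ and $c_i$ by
$\zeta^{\chi_i}c_i$. This transfers $2p$ basis vectors to colour 1 and gives
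(\ref{R}) for general $p$. The right K-matrix becomes $x^\chi K^Rx^\chi=\hat K(x)$.

In particular, $\hat K$ solves the reflection equation. It does so at either end,
because reversing the basis of each colour exchanges $\R_{12}$ and $\R_{21}$.

The ``special'' K-matrices of \cite{NR} need no separate treatment. In the gauge
$p=1$ (or $p=n-1$) one colour is $D_1$, and exchanging its two basis vectors is a
symmetry of (\ref{R}). This symmetry maps the special K-matrix to the one for $p=0$
(or $p=n$).

\subsection{Transfer matrix}

Let $z_1,\dots,z_N$ be inhomogeneities, so that $z_k=1$ is the homogeneous chain. Put
\begin{equation}
\tx=1/(\zeta x),\qquad P(x)=\prod_{k=1}^N[x/z_k][xz_k].
\end{equation}
Let $\R_k$ act on the factors $k$ and $k+1$, the factor $0$ being auxiliary. We define
\begin{gather}
\hat t(x)=\tr_0K_0(\tx)\,\R_0(xz_1)\cdots\R_{N-1}(xz_N)\,K_N(x)\,
\R_{N-1}(x/z_N)\cdots\R_0(x/z_1),\nonumber\\
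t(x)=\frac{P(qx)}{P(x)}\,\hat t(x).\label{t}
\end{gather}
Up to a constant, the transfer matrix of \cite{NR,FGNR} is
$P(x)P(\tx)\,t(x)/(\{b/x\}\{b/\tx\})$.

The $t(x)$ commute with each other and with the QG, and $t(x)=t(\tx)$
\cite{Skl,MN,NRs,NP}. We also use the following properties.
\begin{itemize}
\item[(i)] $P(x)P(\tx)t(x)$ is a polynomial of degree at most $2N+1$ in
$\{\zeta x^2\}$.
\item[(ii)] Permuting the $z_k$, inverting them or changing their signs conjugates
$t(x)$ by a product of matrices $\R$, $\hat K$, $\Gamma$. These commute with the QG.
\item[(iii)] As $z_1\to\infty$, $t(x)$ tends to the transfer matrix of the sites
$2,\dots,N$, because $\tr_0(G_0X_1G_0^{-1})=1\otimes\tr X$.
\item[(iv)] Changing the sign of $\zeta$ is equivalent to $x\to ix$, $z_k\to iz_k$.
Indeed, $K_\zeta(ix)=-\Gamma K_{-\zeta}(x)$, the factors $\Gamma$ cancel by
(\ref{Rprop}), and $\R_{\pm\zeta}$ are conjugate by $(\Pi_1+i\Pi_2)^{\otimes2}$.
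\end{itemize}

\subsection{Scattering operators}

Let $\R_k(z_k/z_{k+1})$ accompany the exchange of $z_k$ and $z_{k+1}$. Let
$\hat K_N(z_N)$ accompany the inversion of $z_N$, and $\hat K_1(1/z_1)$ that of $z_1$.
By unitarity and the Yang-Baxter and reflection equations, these operations generate
an action of the affine Weyl group of type $C_N$.

For $J\subset\{1,\dots,N\}$, let $z^J$ be obtained by inverting the $z_k$ with
$k\in J$. Let $\mathcal R_J$ and $\mathcal L_J$ be the operators that accompany
$z\to z^J$ when only the right end, respectively only the left end, is used. The
operators $S_k=\mathcal L_{\{k\}}^{-1}\mathcal R_{\{k\}}$ are the open-chain versions
of Yang's scattering operators \cite{Yang}. They represent translations, so
\begin{equation}\label{RL}
\mathcal R_J=\mathcal L_J\prod_{k\in J}S_k .
\end{equation}

\begin{lemma}\label{lem:values}
Let
\begin{equation}
A(x)=\frac{[\zeta^2x^2]\,(\delta+[\zeta x^2])}{[qx^2]\,[\zeta x^2]}\,\{b/x\}^2 .
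\end{equation}
Then $\hat t(z_k^{\pm1})=A(z_k^{\pm1})S_k^{\pm1}$, and $\hat t(x)=A(x)$ when $x^4=1$.
\end{lemma}

\begin{proof}
We have $\{b/x\}\tr_0K_0(\tx)\R_0(x^2)=A(x)\hat K_1(x)$. By (\ref{bwm}), on colour 1
this is the identity
\[
\{b/\tx\}\big([\zeta x^2][r_1x^2]+\delta[\zeta]\big)
+\{b\tx\}[\zeta x^2](\delta+[r_2])=[\zeta^2x^2](\delta+[\zeta x^2])\{b/x\},
\]
where $r_1=\zeta/b^2$ and $r_2=\zeta b^2$. Colour 2 follows by symmetry. Since
$\R(1)=1$, we obtain $\hat t(z_1)=A(z_1)S_1$, and (ii) gives the values at the other
$z_k^{\pm1}$. If $x^4=1$, then $K(x)$ is proportional to $1$ or $\Gamma$. By
(\ref{Rprop}), $\hat t(x)$ then reduces to $\tr K(\tx)K(x)$, which equals $A(x)$ by
the same relation.
\end{proof}

For generic $z$, these $2N+2$ values determine $t(x)$ by (i). Thus an eigenvalue
$\lambda(x)$ of $t(x)$ is determined by the corresponding eigenvalues $s_k$ of the $S_k$.

\section{Eigenvalues of the transfer matrix}\label{sec:result}

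The \emph{reduced} chain is obtained by removing $e_\pm$ from colour 1. If colour 1
has rank zero, we first exchange the colours. Primes denote its data:
\begin{equation}
V'=V_1'\oplus V_2,\qquad r_1'=r_1/q^2,\qquad r_2'=r_2,\qquad
\zeta'=\zeta/q,\qquad b'=hb .
\end{equation}
After $n_*$ reductions we arrive at a \emph{terminal} chain, whose larger colour we
put first.

A \emph{Q-function} is a nonzero polynomial in $\{x^2\}$. Up to a constant it equals
$\prod_j[x/v_j][xv_j]$, and the $v_j$ are its Bethe roots. With $Q_0=P$, the T-Q
equation is
\begin{equation}\label{TQ}
\lambda(x)=\sum_{l=0}^{n_*-1}\big(T_l(x)+T_l(\tx)\big)
+\frac{[x^2][\tx^2]}{[q^{n_*}x^2][q^{n_*}\tx^2]}\,\lambda_*(h^{n_*}x),
\end{equation}
where
\begin{gather}
T_l(x)=\frac{[x^2][\zeta^2x^2](\delta+[\zeta x^2])}{[q^lx^2][q^{l+1}x^2][\zeta x^2]}\,
\kappa_l(x)^2\,\frac{Q_l(h^{l+2}x)}{Q_l(h^lx)}\,
\frac{Q_{l+1}(h^{l-1}x)}{Q_{l+1}(h^{l+1}x)},\label{Tl}\\
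\kappa_l(x)=\{b/x\}\quad(l<p),\qquad \kappa_l(x)=\{bq^px\}\quad(l\ge p).\nonumber
\end{gather}
The function $\lambda_*$ is listed below. In this list $\zeta$, $b$, $\tx$ and $A$
refer to the terminal chain, $P$ stands for $Q_{n_*}$, and
\[
\tau_Q(x)=\frac{\varphi(qx)P(qx)Q(x/h)+\varphi(x)P(x)Q(h^3x)}{\varphi(hx)\,Q(hx)} .
\]
\begin{itemize}
\item[(a)] For $A_{2n}^{(2)}$ and $B_n^{(1)}$:
$\displaystyle\lambda_*=\{b/x\}\{b/\tx\}\frac{P(x/\zeta)P(\tx/\zeta)}{P(x)P(\tx)}$.
\item[(b)] For $C_n^{(1)}$:
$\displaystyle\lambda_*=A(x)\frac{P(qx)}{P(x)}\frac{Q_n(x/q)}{Q_n(qx)}+(x\to\tx)$.
\item[(c)] For $A_{2n-1}^{(2)}$:
$\displaystyle\lambda_*=A(x)\frac{P(qx)}{P(x)}
\frac{Q_n(x/h)Q_n(ix/h)}{Q_n(hx)Q_n(ihx)}+(x\to\tx)$.
\item[(d)] For $D_n^{(1)}$:
$\displaystyle\lambda_*=\{b/x\}\{b/\tx\}
\frac{\tau_{Q_{n-1}}(x)\,\tau_{Q_n}(x)}{P(x)P(qx)}$, with $\varphi(x)=[x^2]$.
\item[(e)] For $D_{n+1}^{(2)}$, where $\zeta=(-1)^\varepsilon q$:
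$\displaystyle\lambda_*=\{i^\varepsilon x\}\{i^\varepsilon qx\}
\frac{\tau_{Q_n}(x)\,\tau_{Q_n}(-x)}{P(x)P(qx)}$, with $\varphi(x)=[i^\varepsilon x]$.
In this case alone, $Q_n$ is a nonzero polynomial in $\{i^\varepsilon x\}$.
\end{itemize}
For $z_k=1$, Eq.~(\ref{TQ}) agrees term by term with the proposals in Sec.~3.1 of
\cite{NR} and Sec.~2.2 of \cite{FGNR}. For $D_{n+1}^{(2)}$ and $l<n$, our $Q_l$ is
their $Q^{[l]}(u)Q^{[l]}(u+i\pi)$.

We write weights as $\nu=(\nu_1,\dots,\nu_n)$ in the orthogonal basis, with the $p$
coordinates of colour 1 first, and we set
\begin{equation}\label{ml}
m_l(\nu)=N-\nu_1-\dots-\nu_l .
\end{equation}
For $C_n^{(1)}$ and $A_{2n-1}^{(2)}$, $m_n$ is half of this. For $D_n^{(1)}$, $m_{n-1}$
and $m_n$ are $\frac12(N-\nu_1-\dots-\nu_{n-1}\pm\nu_n)$. These relations are
equivalent to the formulas for the Dynkin labels in \cite{NR,FGNR}.

\begin{theorem}
Let $\hat g$ be as in Table~\ref{tab}, let $0\le p\le n$ (with $n\ge2$ and $p\ne n-1$
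for $D_n^{(1)}$), and let $\varepsilon=0,1$. For any $N$, any $\eta$ with $q^2\ne1$,
and any nonzero $z_1,\dots,z_N$, every eigenvalue $\lambda(x)$ of $t(x)$ has the
form (\ref{TQ}).

If $\lambda$ occurs with weight $\nu$, then the Q-functions can be chosen so that
$\deg Q_l\le m_l(\nu)$, except possibly for $C_n^{(1)}$, $D_n^{(1)}$ and
$D_{n+1}^{(2)}$ with $n/2<p<n$. In those cases they can be chosen as the
Q-functions of the dual model $n-p$, multiplied by the explicit factors
(\ref{strings}).
\end{theorem}

By (i), the poles of (\ref{TQ}) at the Bethe roots cancel. Whenever these poles are
simple and distinct, this gives the Bethe equations of \cite{NR,FGNR}.

\section{Nested Bethe ansatz}\label{sec:nested}

In this section and the next the chain is not terminal. By Table~\ref{tab}, this implies
\begin{equation}\label{nonterm}
|\zeta|>1,\qquad \zeta^2\ne\pm q^2,\qquad V'\ne0 .
\end{equation}
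The nesting follows the pattern of \cite{Tar,Mar}. We obtain open-chain states from
closed-chain states by summing over reflections, as is done for the six-vertex model
in \cite{RSV}.

\subsection{Bethe states}

Give the reduced chain $m$ sites, with inhomogeneities $v_1,\dots,v_m$, and put
\[
Q(x)=\prod_j[x/v_j][xv_j],\qquad a(z)=[hz],\qquad d(z)=[z/h],\qquad f(z)=[qz]/[z].
\]
Let $\gamma_1=1/(h\theta)$ and $\gamma_2=\zeta'/\gamma_1$, so that $\gamma_c^2=r_c'$.
With $w=v_1/v_2$, define
\begin{equation}\label{AB}
\mathsf A=\frac{[h\gamma_2]\cap_1'-[\gamma_1w/h]\cap_2}{[\zeta'w]},\qquad
\mathsf B=\frac{[\gamma_2w/h]\cap_1'-[h\gamma_1]\cap_2}{[\zeta'w]} .
\end{equation}
The one-site maps $F_e:V'^{\otimes e}\to V$ are
\begin{equation}\label{F}
F_0=e_+,\qquad F_1=\delta\Big(\frac zv\,\Pi_1+\Pi_2\Big),\qquad
F_2=\delta^2e_-\Big(\mathsf A-\frac{z^2}{v_1v_2}\mathsf B\Big).
\end{equation}
We define $B(v;z):V'^{\otimes m}\to V^{\otimes N}$ by
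\begin{equation}\label{B}
B=\sum_{I}\prod_{k<l}\Big(\prod_{i\in I_k}a(v_i/z_l)\prod_{j\in I_l}d(v_j/z_k)
\prod_{i\in I_k,\,j\in I_l}f(v_j/v_i)\Big)
\Big(\bigotimes_{k=1}^NF_{|I_k|}(v_{I_k};z_k)\Big)\R'_I .
\end{equation}
The sum is over decompositions $\{1,\dots,m\}=I_1\sqcup\dots\sqcup I_N$ with
$|I_k|\le2$, and $\R_I'$ is the product of matrices $\R'$ that accompanies the
reordering $v\to(v_{I_1},\dots,v_{I_N})$.

\begin{lemma}\label{lem:exchange}
$B$ obeys the exchange relations
\[
\R_k(z_k/z_{k+1})\,B=B|_{z_k\leftrightarrow z_{k+1}},\qquad
B|_{v_j\leftrightarrow v_{j+1}}\,\R_j'(v_j/v_{j+1})=B .
\]
\end{lemma}

The proof is in Appendix~\ref{app:exchange}. Now set
\begin{gather}
C^R=\prod_j\frac{\prod_ka(v_jz_k)}{[v_j^2]}\prod_{i<j}f\Big(\frac1{v_iv_j}\Big),\qquad
C^L=\prod_j\frac{\prod_kd(v_jz_k)}{[v_j^2]}\prod_{i<j}f(v_iv_j),\nonumber\\
\Psi^R=\sum_{J}(C^RB)(v^J)\,\mathcal R_J',\qquad
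\Psi^L=\sum_{J}(C^LB)(v^J)\,\mathcal L_J',\label{Psi}
\end{gather}
where $J$ runs over the subsets of $\{1,\dots,m\}$.

\begin{lemma}\label{lem:reflect}
$\mathcal R_{\{k\}}\Psi^R(z)=\Psi^R(z^{\{k\}})$ and
$\mathcal L_{\{k\}}\Psi^L(z)=\Psi^L(z^{\{k\}})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange} we may take $k=N$ for $\Psi^R$. By (\ref{B}), $\Psi^R$ is a
symmetrization, over all permutations and inversions of the $v_j$, of terms in which
the last $e\le2$ variables occupy site $N$. Sum first over the inversions of these
variables. For such a variable $v_j$, the factors $d(v_j/z_k)a(v_jz_k)$ with $k<N$ and
$f(v_j/v_i)f(1/v_iv_j)$ with $i\le m-e$ are invariant under $v_j\to1/v_j$. The other
variables involve $z_N$ only through $a(v_i/z_N)a(v_iz_N)$, which is invariant under
$z_N\to1/z_N$. The claim therefore reduces to $N=1$.

For $\Psi^L$ we take $k=1$. The invariant factors are now $a(v_i/z_k)d(v_iz_k)$ with
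$k>1$ and $f(v_j/v_i)f(v_iv_j)$, where $v_i$ occupies site 1, and the same reduction
applies. The case $N=1$ is verified in Appendix~\ref{app:reflect}.
\end{proof}

\subsection{Bethe equations}

Let $\varrho=C^R/C^L$. Direct substitution gives
$\varrho(v)/\varrho(v^J)=\prod_{j\in J}\beta_j$ and
$\varrho(z^{\{k\}})/\varrho(z)=\sigma_k$, where
\begin{equation}
\beta_j=\frac{P(hv_j)}{P(v_j/h)}\prod_{i\ne j}
\frac{[v_j/qv_i][v_jv_i/q]}{[qv_j/v_i][qv_jv_i]},\qquad
\sigma_k=\frac{Q(z_k/h)}{Q(hz_k)} .
\end{equation}
Hence (\ref{RL}) implies
\begin{equation}\label{diff}
\Psi^R-\varrho\,\Psi^L=\sum_J(C^RB)(v^J)\,\mathcal L_J'
\Big(\prod_{j\in J}S_j'-\prod_{j\in J}\beta_j\Big).
\end{equation}
Using this at $z$ and at $z^{\{k\}}$, together with Lemma~\ref{lem:reflect}, we obtain
the off-shell equation
\begin{equation}\label{offshell}
S_k\Psi^R=\sigma_k\Psi^R+\sum_j\Xi_{kj}\,(S_j'-\beta_j).
\end{equation}
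The operators $\Xi_{kj}$ are holomorphic wherever the terms of (\ref{diff}),
$\varrho(z)^{\pm1}$ and $\varrho(z^{\{k\}})$ are. The Bethe equations are therefore
$s_j'=\beta_j$.

We call $(z,v)$ \emph{regular} if all these expressions are finite, the values
$\{\zeta x^2\}$ at the points of Lemma~\ref{lem:values} are distinct, and the zeros of
$P(x)P(\tx)Q(hx)Q(h\tx)$ are simple and avoid those of
$[x^2][qx^2][\zeta x^2]$.

\begin{prop}\label{prop:step}
Let $(z,v)$ be regular, and let $\lambda'$ be an eigenvalue of the reduced chain with
$s_j'=\beta_j$ for all $j$. Then an eigenvalue $\lambda$ with $s_k=\sigma_k$ for all
$k$ is given by
\begin{gather}
\lambda(x)=T(x)+T(\tx)+\mu(x)\,\lambda'(hx),\label{step}\\
T(x)=A(x)\frac{P(qx)}{P(x)}\frac{Q(x/h)}{Q(hx)},\qquad
\mu(x)=\frac{[x^2][\tx^2]}{[qx^2][q\tx^2]} .\nonumber
\end{gather}
If $\psi'$ is an eigenvector for $\lambda'$, then $t(x)$ acts on the Bethe state
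$\Psi^R\psi'$ by (\ref{step}).
\end{prop}

\begin{proof}
The right side of (\ref{step}) is even and crossing invariant. Let $\hat\lambda'$ be
the eigenvalue of $\hat t'$. Since $\mu(x)A'(hx)=A(x)[x^2]/[q^2x^2]$, we have
\[
T(x)+\mu(x)\lambda'(hx)=\frac{\mu(x)}{Q(hx)}
\Big(\frac{[q^2x^2]}{[x^2]}\frac{P(qx)}{P(x)}Q(x/h)A'(hx)
+Q(h^3x)\hat\lambda'(hx)\Big).
\]
Apply Lemma~\ref{lem:values} to the reduced chain. The bracket vanishes at
$hx=v_j^{\pm1}$ by the Bethe equations. It also vanishes when $[qx^2]=0$, because there
$P(qx)=P(x)$, $Q(h^3x)=Q(x/h)$ and $[q^2x^2]=-[x^2]$. So these poles and their crossed
images cancel, and the displayed sum vanishes at $\tx^4=1$. The zeros of
$[\zeta x^2]$ are fixed points of crossing, where an invariant function cannot have a
simple pole.

Thus $P(x)P(\tx)$ times the right side of (\ref{step}) is a polynomial of degree at
most $2N+1$ in $\{\zeta x^2\}$. At $x=z_k^{\pm1}$ and at $x^4=1$ only $T(x)$
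contributes, and it gives the values of Lemma~\ref{lem:values} with $S_k=\sigma_k$.
This proves (\ref{step}). The last claim follows from (\ref{offshell}).
\end{proof}

Iterating (\ref{step}) $n_*$ times gives (\ref{TQ}), since the factors $\mu$ telescope.

\section{Completeness}\label{sec:complete}

We now show that every eigenvalue is a limit of eigenvalues of the form (\ref{step}).
In this section we assume that
\begin{equation}\label{H}
\dim V_2\le1\qquad\text{or}\qquad r_1/r_2\notin\{q^2,q^4,q^6,\dots\}.
\end{equation}
This condition is inherited by the reduced chain. It fails precisely in the
exceptional cases of the Theorem, which are treated in Sec.~\ref{sec:duality}.

\subsection{Paths and families}

By the \emph{corner} we mean the point at which
$z_2/z_1,\dots,z_N/z_{N-1},1/z_N$ all vanish. The $S_k$ are holomorphic there.
By (\ref{Rprop}), their values are
\begin{equation}
q^{-2(N-k)}\,\hat K_k(\infty)^2\,G_k\cdots G_{N-1}G_{N-1}\cdots G_k ,\qquad
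\hat K(\infty)^2=\Pi_1+\frac{r_2}{r_1}\Pi_2 .
\end{equation}

Let $\mathcal H_\nu$ be the space of QG highest-weight vectors of weight $\nu$. It has
a basis labelled by \emph{paths}, obtained by adding the sites in the order
$N,N-1,\dots,1$. Each step has a colour $c$. It changes one coordinate of the highest
weight by $\pm1$, or, in type $B$, may leave the weight unchanged.

The double braiding is diagonal in this basis, and its eigenvalues are given by the
quadratic Casimir; see e.g.\ \cite{LR}. Let $\ell$ be the highest weight before the
step plus the Weyl vector of the QG. For the $j^{th}$ step, which belongs to the site
$k=N+1-j$, one finds
\begin{equation}\label{JM}
s_k=\frac{y}{r_1}\,q^{-2(j-1)},\qquad
y=\begin{cases}\sgn(r_c)\,q^{1\pm2\ell_i}&\text{if coordinate $i$ changes by $\pm1$},\\
1&\text{if the weight is unchanged}.\end{cases}
\end{equation}
We also need the quantum trace over $V$ of its double braiding with the irreducible
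module of highest weight $\nu$. With $\ell$ now formed from $\nu$, it equals
\begin{equation}\label{chi}
\chi(\nu)=\sum_{i=1}^n\pm\{q^{2\ell_i}\}+\dim V-2n ,
\end{equation}
where the minus signs belong to the colours of type $C$.

We call a step $+$ or $-$ if it raises or lowers $\nu_1$, and \emph{neutral}
otherwise. The \emph{depth} $m=N-\nu_1$ counts each neutral step once and each $-$
step twice. Constants below depend only on the model, on $q$ and on $m$. By (\ref{JM}),
\begin{equation}\label{sizes}
s_k=q^{-2m'}\ \ (+),\qquad |s_k|=q^{-2j+O(1)}\ \ (\text{neutral}),\qquad
|s_k|=q^{-4j+O(1)}\ \ (-),
\end{equation}
where $m'\le m$ is the depth reached so far.

By (ii), the eigenvalues on $\mathcal H_\nu$ are algebraic over the field of symmetric
rational functions of the $\{z_k^2\}$, and they form a union of conjugacy classes
over this field. We call such a class $Z$ a \emph{family}. At the corner, the $s_k$ of
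each member tend to the values (\ref{JM}) of some path ending at $\nu$. We then say
that $Z$ \emph{contains} this path.

Now let only $z_1\to\infty$. By (iii), a member of $Z$ tends to an eigenvalue
$\lambda^-$ of the shorter chain, and $s_1$ tends to a constant. This pair occurs in
a summand of $\mathcal H_\nu$ labelled by a last step $\nu^-\to\nu$. We call this step,
together with the family $Z^-$ of $\lambda^-$, a \emph{truncation} of $Z$. Since $Z$ is
closed under conjugation, every member of $Z^-$ arises with the same constant. So if
$Z^-$ contains a path ending at $\nu^-$, then $Z$ contains that path extended by the
step. Two-step truncations are defined in the same way.

\subsection{Moving the excitations to the end of the chain}

\begin{lemma}\label{lem:move}
Let $Z$ be a family in $\mathcal H_\nu$, of depth $m$.
\begin{itemize}
\item[(1)] If $m>0$ and $N\ge2$, then $Z$ has a two-step truncation other than $(+,+)$.
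\item[(2)] If $N$ is large, then $Z$ has a truncation whose step is $+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathsf N_k$ be the product of $s_k$ over the members of $Z$. It is a rational
function of the $z_l^2$. It is invariant under permutations and inversions of the
$z_l$ with $l\ne k$, and it is inverted by $z_k\to1/z_k$.

As a function of $z_l$, $S_k$ has poles only at the zeros of
$[qz_kz_l^{\pm1}][\zeta z_kz_l^{\pm1}]$. The poles of $S_k^{-1}$ are obtained from these
by inverting $q$ and $\zeta$. Both operators are finite at $0$ and $\infty$, and by
(\ref{nonterm}) all these poles are distinct. Therefore
\begin{equation}\label{norm}
\mathsf N_k=\mathsf n(z_k)\prod_{l\ne k}\phi(z_k/z_l)\,\phi(z_kz_l),\qquad
\phi(w)=\Big(\frac{[w/q]}{[qw]}\Big)^{c_1}\Big(\frac{[w/\zeta]}{[\zeta w]}\Big)^{c_2},
\end{equation}
where the integers $c_1,c_2\ge0$ and the function $\mathsf n$ do not depend on $k$.
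At the corner,
\begin{equation}\label{normlim}
\mathsf N_k=\mathsf n(\infty)\,(q^{c_1}\zeta^{c_2})^{-4(N-k)} .
\end{equation}

(1) Suppose that all two-step truncations are $(+,+)$. Then $s_1$ and $s_2$ tend to
$q^{-2m}$ for every member, so (\ref{normlim}) gives $c_1=c_2=0$. At a pole of $S_k$
in $z_l$, all the $1/s_k$ are bounded and their product is nonzero. So each $s_k$ is
bounded there. The symmetric functions of the $s_k$ over $Z$ are therefore
independent of $z_l$. Thus the multiset of the $s_k$ depends only on $z_k$, and it does
so in the same way for each $k$. It follows that $s_k\to q^{-2m}$ for every $k$ and
every member.

By (\ref{JM}), the first step of a path has $s_N=r_c/r_1$. Since $m>0$, this step
has colour 2, and $r_1=q^{2m}r_2$. By (\ref{H}), $\dim V_2=1$, so $r_2=1$. The second
step must then have $y=q^2$, whereas its possible values are $1$ and $r_1$. Hence
$\zeta^2=r_1=q^2$, contrary to (\ref{nonterm}).

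(2) By (\ref{normlim}), $\log_q|\mathsf N_k|/|Z|$ is an affine function of $k$. It is
$O(1)$ at $k=N$. If no member ends with $+$, it is at most $-2N+O(1)$ at $k=1$, so its
sum over $k$ is at most $-N^2+O(N)$. But a path has at most $m$ steps other than $+$,
so (\ref{sizes}) shows that this sum is $O(N)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $N$ be large. If $Z$ has a two-step truncation consisting of $+$ followed by $-$,
then it has one consisting of two neutral steps.
\end{lemma}

\begin{proof}
Let $z_1,z_2\to\infty$ with $w=z_1/z_2$ fixed. The limits of $S_1$ and $S_2$ preserve
the span of the two-step paths from $\nu$ back to $\nu$ whose two steps have the same
colour. On this space $r_1q^{2N-3}S_1$ and $r_1q^{2N-3}S_2$ become $S(w)$ and
$S(w)^{-1}$, where
\begin{equation}
S(w)=\omega\,\R_1(w),\qquad \omega=r_c\,G_1\,G_2\cdots G_{N-1}G_{N-1}\cdots G_2 .
\end{equation}
By (\ref{JM}), $\omega^2=1$, and the eigenvalues of $S(\infty)$ are $y/q$, where $y$
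belongs to the last step.

Let $s(w)$ be the eigenvalue of $S(w)$ that belongs to $(+,-)$ at $w=\infty$. Let $C$
be the smallest set that contains $s(w)$ and is closed under conjugation over
$\mathbb C(w^2)$ and under $s(w)\mapsto1/s(1/w)$. By (ii), every element of $C$ is an
eigenvalue of $S(w)$ and is the limit of a member of $Z$, with the same family on the
remaining sites. It suffices to show that some element of $C$ belongs to a neutral
path. Suppose not. Only the paths $(+,-)$ and $(-,+)$ remain, so $|C|\le2$.

As in (\ref{norm}), the product of the elements of $C$ is $\pm\phi(w)$, now with
$c_1,c_2\le|C|$. Its value at infinity is bounded below independently of $N$, whereas
$|s(\infty)|=q^{-2-2\ell_1}$. Hence $|C|=2$. The two values at infinity are
$\sgn(r_1)q^{-2\mp2\ell_1}$, which gives
\begin{equation}\label{c12}
q^{2c_1}\zeta^{2c_2}=\pm q^4 .
\end{equation}

Let $\Sigma(w)$ be the sum of the two elements, and put
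$\chi_1=\sgn(r_1)\{q^{2\ell_1}\}$. Then $\Sigma(\infty)=q^{-2}\chi_1$ and
$\Sigma(0)=q^2\chi_1$. Moreover $|\Sigma(1)|\le2$, because $S(1)^2=1$. These values
determine $\Sigma$:
\begin{equation}\label{Sigma}
[qw][\zeta w]\,\Sigma(w)=\chi_1[w][\zeta w/q]+\delta[\zeta]\,\Sigma(1).
\end{equation}

At $w=1/\zeta$ the right side is $\delta[\zeta](\chi_1+\Sigma(1))$, which is nonzero for
large $N$. At the same point, $[qw][\zeta w]S(w)$ equals
$\delta[\zeta]\,\omega(\cup_1+\cup_2)(\cap_1+\cap_2)$. This matrix has rank one, and by
(\ref{bwm}) its trace is $\delta[\zeta]\chi(\nu)$. Its only nonzero eigenvalue thus
belongs to $C$, and the other element of $C$ is $o(1/[\zeta w])$. Since $S(w)^{-1}$ is
regular at this point, we conclude that
\begin{equation}\label{chieq}
c_2=1,\qquad \chi(\nu)=\chi_1+\Sigma(1).
\end{equation}

Now (\ref{c12}) and (\ref{nonterm}) force $c_1=0$. So neither element of $C$ has a pole
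at $w=1/q$, and (\ref{Sigma}) gives $\chi_1[\zeta/q^2]=[\zeta]\Sigma(1)$. For large $N$
this requires $\zeta^2=q^4$ and $\Sigma(1)=0$. Then both colours are orthogonal, so all
the terms in (\ref{chi}) are nonnegative. Since $V'\ne0$, we have $\chi(\nu)>\chi_1$,
contrary to (\ref{chieq}).
\end{proof}

\begin{prop}\label{prop:path}
If $N$ is large, every family of depth $m$ contains a path that has $m$ neutral steps,
all among its last $2m$ steps, and whose other steps are $+$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. By Lemma~\ref{lem:move}(1), after
removing at most one $+$ step we find a truncation whose step is not $+$. If this step
is neutral, we remove it. If it is $-$, then Lemma~\ref{lem:move}(2), applied to $Z^-$,
gives a two-step truncation $(+,-)$. Lemma~\ref{lem:split} replaces it by two neutral
steps, which we remove. In each case we have removed at most two sites per unit of
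depth, and the induction hypothesis applies.
\end{proof}

\subsection{Solving the Bethe equations}

Fix sites $k_1<\dots<k_m\le2m$. In the subspace of $V^{\otimes N}$ with $\nu_1=N-m$,
let $\mathcal C$ be the sum of the joint generalized eigenspaces of the $S_k$ on which
$|s_{k_j}|<q^{-N}$ for all $j$.

\begin{prop}\label{prop:solve}
Let $N$ be large, and let $z$ be close enough to the corner. Then every eigenvalue of
$t(x)$ on $\mathcal C$ has the form (\ref{step}) with $\deg Q=m$. If it occurs with
weight $\nu$, then $\lambda'$ occurs with weight $(\nu_2,\dots,\nu_n)$.
\end{prop}

\begin{proof}
\emph{Dimension of $\mathcal C$.} By (\ref{sizes}), the paths that contribute are those
with neutral steps at the sites $k_j$ and $+$ steps elsewhere. Since $\nu_1$ is large,
they correspond bijectively to the paths of the reduced chain with $m$ sites. Each
contributes the top level of a QG module, which is the corresponding irreducible module
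of the reduced QG. Hence $\dim\mathcal C=(\dim V')^m$.

\emph{The Bethe equations near $v_j=z_{k_j}/h$.} Put $v_j=z_{k_j}(1+u_j)/h$, with $u$ in
a small fixed closed polydisc. All ratios and products of distinct $v_j$ are then close
to $0$ or $\infty$. So the $S_j'$ are bounded, and all terms of (\ref{offshell}) are
holomorphic. Each site $l>2m$ contributes a factor close to $q^2$ to $\beta_j$, so
$\beta_j/u_j$ is a nonvanishing function of size $q^{2N}$. The commuting matrices
\begin{equation}\label{E}
E_j=u_j(1-S_j'/\beta_j)=u_j+O(q^{-2N})
\end{equation}
are therefore holomorphic, and $E_j$ is invertible when $u_j$ lies on its boundary circle.

Let $\mathcal O$ be the Banach space of $V'^{\otimes m}$-valued power series that
converge absolutely on the polydisc, and let
$\mathcal N=\mathcal O/\sum_jE_j\mathcal O$. The map
$(\psi_0,\psi_1,\dots,\psi_m)\mapsto\psi_0+\sum_ju_j\psi_j$, with $\psi_0$ constant, has a
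bounded right inverse. It remains surjective when $u_j$ is replaced by $E_j$, so
$\mathcal N$ is finite-dimensional.

The $u_j$ and the coefficients of $Q(x)Q(\tx')t'(x)$, where $\tx'=1/(\zeta'x)$, act on
$\mathcal N$ and commute. By (\ref{E}), the eigenvalues $u_j^0$ of the $u_j$ are
$O(q^{-2N})$. A joint eigenfunctional is evaluation at $u^0$, followed by a left
eigenvector of $t'$ that is annihilated by all $E_j(u^0)$. So each joint eigenvalue is
a solution $(v^0,\lambda')$ of $s_j'=\beta_j$. We have $u_j^0\ne0$, because $S_j'$ is
invertible. By (\ref{nonterm}), the pair $(z,v^0)$ is therefore regular.

\emph{A map from $\mathcal N$ to $\mathcal C$.} Let $\hat\Psi$ be $\Psi^R$ divided by the
nonvanishing function
\[
C^R(v)\prod_j\Big(\prod_{l<k_j}d(v_j/z_l)\prod_{l>k_j}a(v_j/z_l)\Big),
\]
and integrate over the boundary circles:
\begin{equation}
\mathcal I(\psi)=\oint\hat\Psi\,E_1^{-1}\cdots E_m^{-1}\,\psi\,
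\prod_j\frac{du_j}{2\pi i} .
\end{equation}
If $\psi\in E_j\mathcal O$, the integrand is holomorphic in $u_j$, and the integral
vanishes. So $\mathcal I$ is defined on $\mathcal N$. For the same reason,
(\ref{offshell}) gives $S_k\mathcal I(\psi)=\mathcal I(\sigma_k\psi)$. Since
$\sigma_{k_j}(v^0)=O(q^{-2N})$, the image of $\mathcal I$ lies in $\mathcal C$.

\emph{The map is onto.} Consider the component of $\hat\Psi$ that lies in $V'$ at the
sites $k_j$ and equals $e_+$ elsewhere. It is an endomorphism of $V'^{\otimes m}$. In
(\ref{Psi}), each inverted variable gives a factor
\[
\frac{d(v_j/z_l)\,d(v_jz_l)}{a(v_j/z_l)\,a(v_jz_l)}\approx q^{-2}
\]
for each site $l>2m$. The product of the remaining factors is bounded. So the terms
with $J\ne\emptyset$ are $O(q^{-2N})$, and the term with $J=\emptyset$ is bounded.

At $u=0$ we have $a(v_j/z_{k_j})=0$, so in (\ref{B}) the variable $v_j$ cannot occupy a
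site to the left of $k_j$. Only $I_{k_j}=\{j\}$ survives. The term with $J=\emptyset$
is then $\prod_{i<j}f(v_j/v_i)\bigotimes_jF_1(v_j;z_{k_j})$, which has a bounded inverse.
By (\ref{E}) and Cauchy's formula, $\mathcal I$ is therefore injective on constant
vectors. Comparing dimensions, we find $\mathcal I(\mathcal N)=\mathcal C$.

Every joint eigenvalue on $\mathcal C$ thus has $s_k=\sigma_k(v^0)$, and
Proposition~\ref{prop:step} applies. The claim about weights holds because
$\mathcal I$ preserves $\nu_2,\dots,\nu_n$.
\end{proof}

\subsection{Proof of the Theorem}\label{sec:proof}

With denominators cleared, (\ref{TQ}) is a polynomial identity that is homogeneous in
each $Q_l$. Q-functions of bounded degree, taken up to scale, form a projective space.
So the property of having the form (\ref{TQ}), with given bounds on the degrees, is
\emph{Zariski closed} in $(P,\lambda)$ and in the anisotropy. It also survives the
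limits $z_k\to\infty$, since $P$ enters only through ratios.

Assume (\ref{H}) and $q>1$, and use induction on $n_*$. The terminal chains are treated
in Appendix~\ref{app:terminal}.

First let $Z$ be a family in $\mathcal H_\nu$, with $N$ large compared with the depth.
By Proposition~\ref{prop:path}, near the corner some member of $Z$ occurs in a space
$\mathcal C$. By Proposition~\ref{prop:solve}, this member has the form (\ref{step}).
The induction hypothesis applies to $\lambda'$, and gives (\ref{TQ}) with
$\deg Q_l\le m_l(\nu)$. The family is an irreducible variety, finite over the space of
the polynomials $P$. The closed property holds over an open set of these, so it holds
for the whole family. By continuity of the spectrum, it holds for all eigenvalues on
$\mathcal H_\nu$ at all values of $z$.

An eigenvalue that occurs with an arbitrary weight $\nu$ occurs in some
$\mathcal H_{\bar\nu}$, where $\bar\nu-\nu$ is a sum of positive roots. Then
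$m_l(\bar\nu)\le m_l(\nu)$, so the result holds on every weight space of a long chain.

Now let $N$ be arbitrary. Add many sites on the left, all in the state $e_+$. This does
not change the numbers $m_l$. By (iii), each eigenvalue of the original chain is a limit
of eigenvalues of the long chain, as the new inhomogeneities tend to infinity. So the
result holds for every $N$.

Finally, the real values $q>1$ are Zariski dense, so the result holds for every $\eta$.
This proves the Theorem under the assumption (\ref{H}). \qed

\section{Dynkin labels of the Bethe states}\label{sec:dynkin}

The formulas for the Dynkin labels in \cite{NR,FGNR} rest on an assumed
highest-weight property. We show that it is preserved by each nesting step.

\begin{prop}
In the setting of Proposition~\ref{prop:step}, let $\psi'$ be a highest-weight vector
of the reduced QG. Then $\Psi^R\psi'$ is annihilated by all raising generators of the QG.
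\end{prop}

\begin{proof}
Put $\psi=\Psi^R\psi'$. The map $\Psi^R$ commutes with the reduced QG. So we need only
consider the simple raising generators whose lowering partners act nontrivially on $e_+$.

Add a site on the left, with inhomogeneity $z_0^{\pm1}$, and let $z_0\to\infty$. The
$\beta_j$ tend to their previous values, so the right side of (\ref{diff}), applied to
$\psi'$, is $o(z_0^{2m})$. By the proof of Lemma~\ref{lem:reflect} and
Appendix~\ref{app:reflect}, the part of $\Psi^L$ with $e$ variables on the new site is
$O(z_0^{2m-e})$. Hence both vectors $z_0^{-2m}\Psi^R(z_0^{\pm1})\psi'$ tend to nonzero
multiples of $e_+\otimes\psi$.

By Lemma~\ref{lem:reflect}, $e_+\otimes\psi$ is then an eigenvector of the double
braiding of the new site with the chain. One of the two constant R-matrices in this
braiding preserves the line through $e_+\otimes\psi$, because $e_+$ is a highest-weight
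vector. So the other one preserves it too. Its terms of first order in the simple
generators show that the remaining raising generators annihilate $\psi$.
\end{proof}

For two of the series, the bounds of the Theorem are also attained. Let $\hat g$ be
$A_{2n}^{(2)}$ or $B_n^{(1)}$, let $q$ be transcendental, and let $\lambda$ occur in
$\mathcal H_\nu$, with $\nu_p\ge0$ if $p>0$. We claim that $\deg Q_l=m_l(\nu)$.

Indeed, as $x\to\infty$, (\ref{t}) gives $\lambda\sim\zeta x^2\chi(\nu)$. On the other
hand, (\ref{TQ}) gives $\lambda\sim\zeta x^2\chi(\bar\nu)$, where
$\bar\nu_l=\deg Q_{l-1}-\deg Q_l$. The exponents $2\ell_i$ in (\ref{chi}) have opposite
parities in the two colours. So within each colour the $|\bar\ell_i|$ are a permutation
of the $\ell_i$. The inequalities $\deg Q_l\le m_l(\nu)$ now give
$\bar\nu_1=\nu_1$, $\bar\nu_2=\nu_2$, and so on.

\section{Duality and the Q-functions}\label{sec:duality}

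It remains to treat $C_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$ with $n/2<p<n$.
Exchanging the colours identifies $t(x)$ with the transfer matrix for $\bar p=n-p$, which
satisfies (\ref{H}). So every eigenvalue obeys the T-Q equation for $\bar p$, with
Q-functions $\bar Q_l$. We now convert this into the T-Q equation for $p$.

Write $b=\iota h^{n-2p}$, where $\iota^4=1$. Let $(k)=[\mathsf t^k]/[\mathsf t]$ for an
indeterminate $\mathsf t$. For $0\le l\le p$, define
\begin{equation}\label{strings}
\begin{gathered}
g_l(\mathsf t)=\sum_jg_{l,j}\,\mathsf t^j=\big(\min(l,\bar p)\big)\,\big(\min(p-\bar p,\,p-l)\big),\\
Q_l(x)=\bar Q_l(x)\prod_j\{\iota h^jx\}^{2g_{l,j}},
\end{gathered}
\end{equation}
and put $Q_l=\bar Q_l$ for $l>p$. The $g_{l,j}=g_{l,-j}$ are nonnegative integers, so the
$Q_l$ are Q-functions. Also $g_0=g_p=0$.

Record a factor $\{\iota h^jx\}^2$ as $\mathsf t^j$. Then $\kappa_l^2$ is
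$\mathsf t^{2p-n}$ for $l<p$ and $\mathsf t^n$ for $l\ge p$. The new factors contribute
to (\ref{Tl})
\[
[\mathsf t]\,(\mathsf t^{l+1}g_l-\mathsf t^lg_{l+1})=
\begin{cases}\mathsf t^{2\bar p-n}-\mathsf t^{2p-n}&l<\bar p,\\
\mathsf t^n-\mathsf t^{2p-n}&\bar p\le l<p.\end{cases}
\]
This is exactly the ratio of the factors $\kappa_l^2$ for $\bar p$ and for $p$. So every
$T_l$ is the same in the two equations. The terminal terms also agree, because
$p\le n_*$. This completes the proof of the Theorem. \qed

\section{Discussion}\label{sec:discussion}

We have shown that the T-Q equations proposed in \cite{NR,FGNR} account for the entire
spectrum of the QG-invariant transfer matrices. We have also constructed the nested
Bethe states, and shown that they inherit the highest-weight property.

The Theorem concerns eigenvalues and Q-functions. It does not assert that the Bethe
roots are distinct or nonsingular, and (\ref{strings}) in fact introduces exact strings.
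Nor does it assert that the states (\ref{Psi}) form a basis at the homogeneous point.
It would be desirable to characterize the singular solutions that do correspond to
eigenvalues. The exact degeneracies for $C_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$,
where several irreducible representations can share an eigenvalue \cite{NRs,NR},
also remain to be determined.

\appendix

\section{Exchange relations}\label{app:exchange}

We construct a map that manifestly obeys Lemma~\ref{lem:exchange}, and show that it
equals (\ref{B}). The method is to diagonalize one entry of a monodromy matrix, as in
\cite{MS}.

Give $e_+$, $V'$ and $e_-$ the degrees $0$, $1$ and $2$. Define operators $L_i(z)$ on
$V^{\otimes m}$ by
\[
\R_1(v_1/hz)\cdots\R_m(v_m/hz)\,(\phi\otimes e_+)=\sum_ie_i\otimes L_i(z)\phi .
\]
Since $\R$ conserves degree, no $L_i$ increases the total degree of the last $k$
factors, for any $k$. So the commuting operators $L_+(z)$ are block triangular, with
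blocks labelled by sequences $\mathbf n$ of degrees. By (\ref{block}), each diagonal
block is a scalar. It is the product over $j$ of
\[
1,\qquad \frac{[w_j]}{[qw_j]},\qquad \frac{[w_j][\zeta'w_j]}{[qw_j][\zeta w_j]}
\qquad\text{for } n_j=0,1,2,\qquad w_j=\frac{v_j}{hz} .
\]
For generic $v$ these products are distinct functions of $z$. So $V^{\otimes m}$ is a sum
of eigenspaces $W_{\mathbf n}$, and a vector of $W_{\mathbf n}$ is determined by its
leading component, which has degrees $\mathbf n$.

By the Yang-Baxter equation, $\R_j(v_j/v_{j+1})$ intertwines the $L_i$, and so permutes
the eigenspaces. Its action on leading components can be computed for $m=2$, by passing
to the associated graded space at all the other cuts. Let $w=v_1/v_2$. Then $W_{10}$ is
mapped to $W_{01}$ with the factor $1/f(w)$. A vector of $W_{11}$ has the form
$\psi+c\,e_-e_+$, and its image has no $e_+e_-$ component. By (\ref{block}), this gives
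\[
c=\frac{\delta\theta}{[\zeta'w]}\,(\zeta w\cap_1'+\cap_2)\,\psi .
\]
The leading component of the image is then $D^{\otimes2}\R'(w)(D^{\otimes2})^{-1}\psi$,
where $D=h^{-1}\Pi_1+\Pi_2$. Indeed, the first two terms of (\ref{R}) already agree with
those of $\R'$. With $y=\zeta w$, the coefficients of $\cup_c'\cap_{c'}'$ combine as
\[
\begin{pmatrix}1/y&1\\1&1/y\end{pmatrix}
+\frac{\delta}{[y/q]}\begin{pmatrix}1&1/y\\y&1\end{pmatrix}
=\frac{[y]}{[y/q]}\begin{pmatrix}q/y&1/q\\q&q/y\end{pmatrix}.
\]

For $\psi\in V'^{\otimes m}$, let $\phi\in W_{1\dots1}$ have the leading component
$D^{\otimes m}\psi$, and put
\[
B\psi=\prod_{j,k}a(v_j/z_k)\sum e_{i_1}\cdots e_{i_N}\,
\langle e_+^{\otimes m}|L_{i_N}(z_N)\cdots L_{i_1}(z_1)|\phi\rangle .
\]
Both exchange relations now follow from the Yang-Baxter equation.

To evaluate $B$, note that any factor can be moved to the last place, so $L_i$ cannot
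increase any $n_j$. To find the part of $L_i$ that empties a set $I$ of factors, move
$I$ to the front. On the associated graded space at the cut behind $I$, $L_i$ acts as
$L_i\otimes L_+$. This gives the one-site map of $I$, times $d(v_j/z)/a(v_j/z)$ for each
remaining variable. Moving the emptied factors to the back, where they play no further
role, gives the factors $f(v_j/v_i)$. Repeating this for each site yields (\ref{B}).

It remains to compute the one-site maps. The formula for $F_1$ is immediate. In $F_2$,
the two terms of $\psi+c\,e_-e_+$ give $\cap_2$ the coefficient
\[
\frac{\delta^2}{[\zeta w_1][\zeta'w]}\Big(-\frac{[w_1][\zeta'w]}{\theta}
+\theta[qw_2]\Big(\frac{[\zeta w_1]}{w_1}-\frac{[w_1]}{\theta^2\zeta w_1}\Big)\Big)
=\frac{\delta^2}{[\zeta'w]}\Big([q\theta/w]-\frac{z^2[\theta]}{v_1v_2}\Big).
\]
For $\cap_1'$ the two terms acquire the factors $1/(q\zeta w_1w_2)$ and $\zeta w/q$,
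respectively, and the last bracket becomes
$[\theta\zeta]-z^2[\theta\zeta'w]/(v_1v_2)$. This is (\ref{F}).

\section{Reflection relations on one site}\label{app:reflect}

We prove Lemma~\ref{lem:reflect} for $N=1$ and $m=1,2$. If a vector $\psi(v)$ obeys
$\mathcal R_J'\psi(v)=\psi(v^J)$, then $\Psi^R\psi$ is simply the sum of $C^RB\psi$ over
the inversions of the $v_j$. The same holds on the left. It suffices to check the lemma
on a basis of such vectors.

Let $m=1$. On colour 1 we take $\psi$ constant. On colour 2 we take
$\psi\propto\{b'/v\}$ on the right and $\psi\propto\{b'v\}$ on the left. The four sums
over $v\to v^{\pm1}$ are
\[
\sum\frac{[hvz]\,z}{[v^2]\,v}=\frac1h,\quad
\sum\frac{[hvz]\{b'/v\}}{[v^2]}=\{b/z\},\quad
\sum\frac{[vz/h]\,z}{[v^2]\,v}=h,\quad
\sum\frac{[vz/h]\{b'v\}}{[v^2]}=\{bz\},
\]
as required.

Let $m=2$. The result is a multiple of $e_-$, and we must show that it is invariant
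under $z\to1/z$. Put $w=v_1/v_2$, $\xi=v_1v_2$ and $\gamma=\gamma_2/\gamma_1=b'^2$. Treat
$\cap_1'$ and $\cap_2'=\cap_2$ as formally independent row vectors. On them $\hat K'$
acts diagonally, and by (\ref{bwm})
\[
[qw][\zeta'w]\,\cap_c'\R'(w)=\big([w][\zeta'w/r_c']+\delta[\zeta']\big)\cap_c'
-[w](\delta+[r_c'])\cap_{3-c}' .
\]
Substituting (\ref{AB}) gives $\mathsf A(1/w)\R'(w)=\mathsf A(w)$, and likewise for
$\mathsf B$. The column vector
\[
\psi=\frac1{[w/q][\xi/q]}
\begin{pmatrix}\beta[\gamma_1w/h]-\alpha[h\gamma_1]\\
\beta[h\gamma_2]-\alpha[\gamma_2w/h]\end{pmatrix}
\]
has $\mathsf A\psi=\alpha/[\xi/q]$ and $\mathsf B\psi=\beta/[\xi/q]$. It therefore obeys
the exchange relation whenever $\alpha$ and $\beta$ are symmetric in $v_1$ and $v_2$.
We make the two independent choices
\begin{equation}\label{ab}
\begin{aligned}
(\alpha,\beta)&=\big(-[h\gamma_2],\ [\gamma_1\xi/h]\big),\\
(\alpha,\beta)&=(\xi+\gamma\{w\}+\gamma^2/\xi)\,\big([\gamma_2\xi/h],\ -[h\gamma_1]\big).
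\end{aligned}
\end{equation}
The inversion of $v_2$ exchanges $\xi$ and $w$. We have
\begin{align*}
[\gamma_1\xi/h]+[\gamma_2w/h]&=(v_2+\gamma/v_2)\big(\gamma_1v_1/h-h/(\gamma_2v_1)\big),\\
\xi+\gamma\{w\}+\gamma^2/\xi&=(v_1+\gamma/v_1)(v_2+\gamma/v_2).
\end{align*}
For both choices, the first component of $\psi$ is therefore invariant under this
inversion, and the second is $\{b'/v_2\}$ times an invariant. Hence
$\mathcal R_J'\psi(v)=\psi(v^J)$.

It follows that
\[
\Psi^R\psi=\delta^2e_-\sum\frac{H}{[v_1^2][v_2^2][\xi]},\qquad
H=\Big(qz^2\xi-\{w\}+\frac1{qz^2\xi}\Big)\Big(\alpha-\frac{z^2\beta}{\xi}\Big).
\]
Write $H=\sum H_{i,j}\,\xi^i\{w\}^j$. Only terms with $i+j$ odd and $|i|+j\le3$ occur.
Since $[v_1^2][v_2^2]=\{\xi\}^2-\{w\}^2$, the sum over the four inversions equals
\[
H_{3,0}-H_{-3,0}-H_{1,2}+H_{-1,2}.
\]
For the two choices (\ref{ab}), this is $-1/(h\gamma_1)$ and
$\gamma_2\{z^2\}/(h\gamma_1^2)+\text{const}$.

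On the left we use the vectors $\psi(1/v_2,1/v_1)$. Up to an overall sign, the same
formula holds, with $qz^2$ replaced by $z^2/q$ in the first factor of $H$, and with
$\xi$ inverted in $\alpha$ and $\beta$. The results are $h\gamma_1$ and
$-h\gamma_2\{z^2\}+\text{const}$. All four expressions are invariant under $z\to1/z$.

\section{Terminal chains}\label{app:terminal}

In case (a), $V$ is one-dimensional. Here $[qz][\zeta z]\R(z)$ equals $[q/z][\zeta/z]$
if $\zeta^2=1/q$, and $[qz][\zeta/z]$ if $\zeta^2=-q$. This gives the stated formula.

The other cases reduce to the open six-vertex chain with diagonal K-matrices. For $L$
sites and $\tx=1/(qx)$, Sklyanin's equation \cite{Skl} is
\begin{equation}\label{six}
\begin{gathered}
\Lambda(x)Q(hx)=\alpha(x)P(qx)Q(x/h)+\alpha(\tx)P(x)Q(h^3x),\\
\alpha(x)=\frac{[q^2x^2]}{[qx^2]}\,[\xi_+x][\xi_-x].
\end{gathered}
\end{equation}
Every eigenvalue with $M$ down spins obeys (\ref{six}) with $\deg Q\le M$. We recall
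the interpolation argument, cf.\ \cite{WYCS}.

Take generic $z_k$ and $\xi_\pm$. The $L$ linear equations $s_kQ(hz_k)=Q(z_k/h)$ have a
nonzero solution of degree at most $L$. Both sides of (\ref{six}) are then polynomials of
degree at most $2L+1$ in $\{qx^2\}$. As in Lemma~\ref{lem:values}, they agree at
$x=z_k^{\pm1}$ and at $x^4=1$, so they are equal. The leading coefficient of $\Lambda$ is
$\{\xi_+\xi_-q^{L-2M}\}$, which forces $\deg Q=M$. All other parameter values, including
the QG-invariant limit, follow by closedness as in Sec.~\ref{sec:proof}.

In cases (b) and (c), (\ref{R}) is the six-vertex matrix with anisotropy $q^2$, in the
variable $z$ and $z^2$ respectively, and $K$ is a scalar. Lemma~\ref{lem:values}
identifies the coefficient $\alpha$ with $A$, and (\ref{six}) gives the stated formulas.

In case (d), $\R$ is the tensor square of the six-vertex matrix, and $K$ is a scalar.
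The transfer matrix is thus a tensor product of two QG-invariant six-vertex transfer
matrices, whose eigenvalues are the functions $\tau_Q$.

In case (e) we use the factorization identity of \cite{NRf}, Sec.~4, which builds on
\cite{RPJS}. It states that the $D_2^{(2)}$ transfer matrix is similar to a scalar
multiple of $\tau(x)\tau(-x)$. Here $\tau$ is a QG-invariant six-vertex transfer matrix
with anisotropy $h$ on twice as many sites, in the variable $(i^\varepsilon x)^{1/2}$.
The identity is stated there for $z_k=1$, but it rests on local facts only. The R-matrix is
a product of four six-vertex matrices, and the K-matrices are those that arise when two
double-row transfer matrices are multiplied as in \cite{Skl}. So it holds equally when
site $k$ is replaced by the pair of inhomogeneities $\pm z_k$. Applying (\ref{six}) to
$\tau$ gives formula (e), and the two values of $\varepsilon$ are related by (iv).

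In each case the number $M$ of down spins is the corresponding number $m_l(\nu)$.

\end{document}
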